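\documentclass[reqno,11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Four flat mirrors trap uncountably many light rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iterating an induced map built from symmetric pieces of trajectory, we construct four disjoint segment mirrors in the plane which trap uncountably many rays from a single point source. The trapped directions form a set of Hausdorff dimension greater than $1/10$. This answers in the negative the question whether the set of trapped rays in the mirror problem of O'Rourke and Petrovici is always countable.
\end{abstract}

\section{Introduction and results}\label{sec1}

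A light ray moving among flat mirrors is a trajectory of a polygonal billiard, and what is known about it depends heavily on the angles between the mirrors. In a polygon whose angles are rational multiples of $\pi$, all but countably many of the trajectories leaving a given point are dense \cite{ZK,MT}. For irrational polygons, recent preprints address the existence of a periodic orbit \cite{Fo} and, for triangles, ergodicity \cite{OA}. Neither describes the exceptional trajectories, those which are not periodic and yet avoid part of the table. Such trajectories were found by Galperin \cite{Ga} in convex polygons with at least four sides, and by Slipantschuk, Bandtlow and Just \cite{SBJ} in triangles. The latter fill an invariant strip involving finitely many directions, so a strip contains only finitely many rays through a given point.

The number of exceptional rays through one point is at the heart of a problem of O'Rourke and Petrovici \cite{OP}, see also \cite[Problem 31]{TOPP}. Place a point source among finitely many disjoint two-sided segment mirrors. A ray is \emph{degenerate} if it hits an endpoint of a mirror, and \emph{trapped} if it never leaves the convex hull of the mirrors. O'Rourke and Petrovici asked how much of the light can be trapped. Only countably many rays are degenerate or periodic, and they conjectured that no other ray is trapped. Mitchell, Simon and Zhao \cite{MSZ} disproved this by trapping any finite number of rays aperiodically. For rational angles the trapped set is always countable, see Milovich \cite{Mi} and the related results in \cite{Di}. Curved mirrors can trap a continuum of rays along the stable manifold of a hyperbolic orbit \cite{OM}, but flat mirrors have no such orbits. To our knowledge it has remained open whether flat mirrors can trap uncountably many rays. We show that they can.

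\begin{theorem}\label{thm1}
There are four pairwise disjoint segment mirrors in the plane and a set $\Sigma$ of points, not of Lebesgue measure zero, with the following property. For every source $P\in\Sigma$ there is a set of directions of Hausdorff dimension greater than $1/10$ in which the ray from $P$ is non-degenerate, is trapped, and travels in infinitely many different directions.
\end{theorem}

The four mirrors can be joined up to form a billiard table. Hence the countability of exceptional directions in rational polygons does not extend to irrational ones.

\begin{corollary}\label{cor1}
There is a simple octagon such that, from every point of a set which is not of Lebesgue measure zero, the directions of non-singular, non-periodic and not everywhere dense billiard trajectories form a set of Hausdorff dimension greater than $1/10$.
\end{corollary}

The proof shares some features with the method of \cite{SBJ}. There, two families of trajectories are separated by a trajectory through a vertex, and a reflection symmetry makes the induced map on the base explicit. Orbits are first written down formally and then shown to be realisable. In \cite{SBJ} inducing is done once, and the induced map is a rotation. We arrange matters so that we can induce infinitely often. Our configuration, shown in Figure \ref{fig1}, consists of a base mirror and three nearly parallel mirrors facing it. Rays are sorted according to the side on which they pass one endpoint $Q$. Inducing on one of the three mirrors cuts a trajectory into symmetric pieces, and these are again governed by a base and three mirrors, with the same point $Q$.

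Each induction multiplies lengths by about $\Lambda\approx4.434$ and angles by $\lambda\approx-0.067$. Two inequalities drive the argument:
\[
\Lambda|\lambda|<1<\Lambda^2|\lambda| .
\]
The first makes transverse displacements summable, which produces a compact invariant set of lines. The second gives this set dimension greater than one, so that uncountably many of its lines pass through a common point.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=6cm,y=1.5cm]
\draw[very thick] (-0.5,-1)--(-0.5,1) node[above]{$M_0$};
\draw[very thick] (0,0)--(-0.03,1) node[above]{$M_V$};
\draw[very thick] (0.555,-0.12)--(0.5,1) node[above]{$M_B$};
\draw[very thick] (0.62,-1)--(0.71,1) node[above]{$M_A$};
\fill (0,0) circle (1.5pt) node[above right]{$Q$};
\draw[red] (-0.5,0.12)--(-0.009,0.3)--(-0.5,0.42);
\draw[blue] (-0.5,-0.44)--(0.547,0.05)--(-0.5,-0.36);
\draw[green!50!black] (-0.5,-0.12)--(0.638,-0.6)--(-0.5,-0.05);
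\end{tikzpicture}
\caption{Sketch, not to scale, of the mirrors and of the three kinds of passage from the base $M_0$ back to itself.}\label{fig1}
\end{figure}

Several other ingredients have precedents. Taking parameters from a contracting eigenspace of a substitution matrix is familiar from affine interval exchanges \cite{CG} and from embeddings of interval exchanges in piecewise isometries \cite{PR}. Our substitution was suggested by those of interval translation maps \cite{BK,BT}, and we label positions in it as in \cite{DT}. The dimension estimate averages over a shear, in the spirit of the use of projection theorems for self-affine sets \cite{FK}.

Section \ref{sec2} introduces the billiard map. The mirrors are defined in Section \ref{sub1} and the induction is carried out in Section \ref{sub2}. Formal orbits are constructed in Section \ref{sub3} and realised in Section \ref{sub4}. Section \ref{sub5} contains the dimension estimate, and Section \ref{sub6} completes the proofs.

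The construction needs specially chosen angles, and it does not single out an explicit source. We have not optimised the constant $1/10$. We do not know whether the dimension can be close to one, or whether three mirrors suffice. The question whether all the light from a source can be trapped is not addressed here.

\section{Notation and billiard map}\label{sec2}

We use coordinates $(x,y)$ with origin $Q$, and the alphabet $\{V,A,B\}$. A \emph{cavity} consists of a number $\tau>0$ and, for each letter $e$, a number $q_e\geq0$ and a small angle $\rho_e$. It determines the lines
\[
L_0=\{x=-\tau\},\qquad L_e=\{x\cos(\rho_e/2)-y\sin(\rho_e/2)=q_e\}.
\]
Consider a ray which arrives at the base $L_0$ with velocity $(-\cos u,\sin u)$ and leaves it with velocity $(\cos u,\sin u)$. The quantity $g=y\cos u+x\sin u$ is constant along the incoming line, and $f=y\cos u-x\sin u$ is constant along the outgoing line. They are the signed distances of these lines from $Q$, positive when the line passes above $Q$. Evaluating both at the point of reflection gives
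\begin{equation}\label{eq1}
f=g+2\tau\sin u .
\end{equation}
We call $z=(u,g)$ the \emph{state} of the ray at this reflection.

If the ray is next reflected in $L_e$, its velocity becomes $(-\cos(u+\rho_e),\sin(u+\rho_e))$. At the point $(x,y)\in L_e$ of this reflection, the new value of $g$ exceeds $f$ by
\[
y\bigl(\cos(u+\rho_e)-\cos u\bigr)+x\bigl(\sin(u+\rho_e)+\sin u\bigr)=2q_e\sin(u+\rho_e/2).
\]
The passage from the base to $L_e$ and back is therefore described by the \emph{billiard map}
\begin{equation}\label{eq2}
T_e(u,g)=\bigl(u+\rho_e,\;g+2\tau\sin u+2q_e\sin(u+\rho_e/2)\bigr).
\end{equation}
For a word $w=e_1\dots e_m$ we put $T_w=T_{e_m}\circ\dots\circ T_{e_1}$. For a vector $v$ indexed by the letters we put $v(w)=v_{e_1}+\dots+v_{e_m}$.

A \emph{formal orbit} with \emph{itinerary} $(\omega_i)$ is a sequence of states with $z_{i+1}=T_{\omega_i}z_i$. It describes a broken line reflected in full lines. Whether a ray among given segments of these lines follows it has to be checked separately.

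\section{Proof of results}\label{sec3}

We first choose a cavity which is almost reproduced, up to scaling, by an induction. This gives a Cantor set of formal orbits. The main step is to show that all of them pass $Q$ on the side prescribed by their itineraries, after which they are easily seen to be trajectories. Finally we estimate the dimension of the set of states and intersect it with the pencil of lines through a source.

Throughout, $\eps>0$ is a sufficiently small fixed number. Constants denoted by $C$ or implied by $O(\cdot)$ are absolute.

\subsection{Choice of the mirrors}\label{sub1}

The itineraries will be generated by the substitution
\begin{equation}\label{eq3}
\sigma(V)=AB,\qquad \sigma(A)=AV^8,\qquad \sigma(B)=AV^7 .
\end{equation}

\begin{lemma}\label{lem1}
The polynomial $\chi(z)=z^3-z^2-15z-1$ has roots $\Lambda\in(4.433,4.434)$ and $\lambda\in(-0.067,-0.0669)$. The numbers $\mu=\Lambda\lambda$ and $\beta=(1-\lambda)/8$ obey
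\begin{equation}\label{eq4}
-0.3<\mu<0,\qquad 0.1333<\beta<0.1334,\qquad \Lambda^2|\lambda|^{11/10}>1 .
\end{equation}
The vectors
\[
(\ell_V,\ell_A,\ell_B)=\Bigl(1,\frac{8}{\Lambda-1},\Lambda-\frac{8}{\Lambda-1}\Bigr),\qquad (r_V,r_A,r_B)=(-\beta,1,-1-\lambda\beta)
\]
satisfy $\ell(\sigma(e))=\Lambda\ell_e$ and $r(\sigma(e))=\lambda r_e$ for each letter $e$.
\end{lemma}

\begin{proof}
We have $\chi(4.433)<0<\chi(4.434)$ and $\chi(-0.0669)<0<\chi(-0.067)$. This locates the roots and gives the bounds on $\mu$ and $\beta$. Since $1/|\lambda|<14.95<1.311^{10}$, we obtain
\[
|\lambda|^{-11/10}<14.95\cdot1.311<19.6<\Lambda^2 .
\]
The last two identities are immediate for $e=V$ and $e=A$. For $e=B$ they reduce to $\chi(\Lambda)=0$ and $\chi(\lambda)=0$, respectively.
\end{proof}

Our cavity is given by
\begin{equation}\label{eq5}
\tau=\tfrac12,\qquad q_e=\tfrac12(\ell_e-1),\qquad \rho_e=\eps r_e ,
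\end{equation}
so that $q_V=0$ and $0.55<q_B<0.56<0.66<q_A<0.67$. The mirrors are
\begin{align*}
M_0&=L_0\cap\{-1\le y\le1\}, & M_V&=L_V\cap\{0\le y\le1\},\\
M_A&=L_A\cap\{-1\le y\le1\}, & M_B&=L_B\cap\{-\eps/5\le y\le1\}.
\end{align*}
They are disjoint for small $\eps$, and $Q$ is the lower endpoint of $M_V$.

\subsection{The induced cavity}\label{sub2}

Each word in \eqref{eq3} consists of the letter $A$ followed by a palindrome. A piece of trajectory between successive reflections in $L_A$ therefore meets a symmetric sequence of lines. We show that it behaves like a single passage in another cavity.

Given a cavity with $\rho_V\ne0$, put $S_j=\sin(j\rho_V/2)/\sin(\rho_V/2)$. The \emph{induced cavity} is defined by $\rho'_e=\rho(\sigma(e))$ and
\begin{equation}\label{eq6}
\begin{aligned}
\tau'&=q_A+2\tau\cos(\rho_A/2), & q_V'&=q_B,\\
q_A'&=S_8q_V+S_7\tau, & q_B'&=S_7q_V+S_6\tau .
\end{aligned}
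\end{equation}
Let $T'_e$ be its billiard maps, and let $\Phi(u,g)=(u-\rho_A/2,g)$.

\begin{lemma}\label{lem2}
We have $T_{\sigma(e)}\circ\Phi=\Phi\circ T'_e$ for each letter $e$. Moreover, the state $T_A\Phi(u,g)$ has angle $u+\rho_A/2$, and its value of $f$ equals $f'=g+2\tau'\sin u$.
\end{lemma}

\begin{proof}
Put $v=u+\rho_A/2$. By \eqref{eq1} and \eqref{eq2}, the state $T_A\Phi(u,g)$ has angle $v$, and its value of $f$ is
\[
g+2\tau\sin(u-\rho_A/2)+2q_A\sin u+2\tau\sin(u+\rho_A/2)=g+2\tau'\sin u .
\]
If we continue with $B$, the final value of $g$ is
\[
f'+2q_B\sin(v+\rho_B/2)=f'+2q_V'\sin(u+\rho_V'/2).
\]
If we continue with $V^j$, it is
\begin{multline*}
f'+2q_V\sum_{m=0}^{j-1}\sin\bigl(v+(m+\tfrac12)\rho_V\bigr)+2\tau\sum_{m=1}^{j-1}\sin(v+m\rho_V)\\
=f'+2(S_jq_V+S_{j-1}\tau)\sin(v+j\rho_V/2).
\end{multline*}
For $j=8$ and $j=7$ this equals $f'+2q'_e\sin(u+\rho'_e/2)$ with $e=A$ and $e=B$, respectively. In all three cases the final angle is $u+\rho'_e-\rho_A/2$.
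\end{proof}

The cavity of \emph{level} $n$ is obtained from \eqref{eq5} by inducing $n$ times. Its data and maps carry a superscript $(n)$. We set
\[
t_n=2\tau^{(n)}/\Lambda^n,\qquad p_n=2q_V^{(n)}/\Lambda^n .
\]

\begin{lemma}\label{lem3}
For all $n\geq0$ we have $\rho_e^{(n)}=\eps\lambda^nr_e$, $0\le q_e^{(n)}\le C\Lambda^n$, $t_n\geq0.67$ and $t_n+p_n\le1$.
\end{lemma}

\begin{proof}
The formula for the angles follows from Lemma \ref{lem1}. Denote by bars the data obtained from \eqref{eq5} when the cosine in \eqref{eq6} is replaced by $1$ and $S_j$ by $j$. Induction on $n$ gives
\[
2\bigl(\bar\tau^{(n)}+\bar q_e^{(n)}\bigr)=\Lambda^n\ell_e,\qquad 2\bar\tau^{(n+1)}=2\bar\tau^{(n)}+\Lambda^n\ell_A .
\]
Hence $\bar t_n+\bar p_n=1$, and $\bar t_n$ decreases from $1$ to $\ell_A/(\Lambda-1)=8/(\Lambda-1)^2>0.678$.

At level $n$, each coefficient in \eqref{eq6} equals the simplified one times a factor in $[1-C\eps^2\lambda^{2n},1]$. All data and coefficients are non-negative. Each true distance therefore equals the barred one times a factor in $[1-O(\eps^2),1]$, uniformly in $n$, and the claims follow.
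\end{proof}

\subsection{Formal orbits}\label{sub3}

An \emph{address} is a sequence $\xi=(e_0,j_0,e_1,j_1,\dots)$ in which $e_n$ is the $j_n$-th letter of $\sigma(e_{n+1})$. The addresses form a compact space $\Xi$ with shift $\theta\xi=(e_1,j_1,\dots)$.

We call $\xi$ \emph{proper} unless $j_n$ is the first position for all large $n$, or the last position for all large $n$. In the first exceptional case $e_n=A$ eventually, and in the second $e_n$ eventually alternates between $V$ and $B$. Thus only countably many addresses are improper.

For proper $\xi$ the words $\sigma^n(e_n)$ are nested according to the $j_n$. They exhaust a bi-infinite word $\omega(\xi)=(\omega_i)_{i\in\mathbb Z}$, with $e_0$ at position $0$. This word is the concatenation of the \emph{blocks} $\sigma(e)$, where $e$ runs through $\omega(\theta\xi)$. Every position $i$ has a proper address $\xi^i$ of its own, and $\xi^0=\xi$.

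\begin{lemma}\label{lem4}
There are uniformly bounded continuous functions $U$ and $G_n$, $n\geq0$, on $\Xi$ such that the states $z_n(\xi)=(\eps\lambda^nU(\xi),\eps\mu^nG_n(\xi))$ obey
\begin{equation}\label{eq7}
z_n(\xi)=T_w^{(n)}\Phi^{(n)}z_{n+1}(\theta\xi),
\end{equation}
where $w$ is the prefix of $\sigma(e_1)$ of length $j_0-1$. For proper $\xi$, the sequence $(z_n(\xi^i))_{i\in\mathbb Z}$ is a formal orbit of level $n$ with itinerary $\omega(\xi)$.
\end{lemma}

\begin{proof}
The first component of \eqref{eq7} reads
\begin{equation}\label{eq8}
U(\xi)=-\tfrac12+r(w)+\lambda U(\theta\xi).
\end{equation}
It is solved by a uniformly convergent series. By \eqref{eq2} and Lemma \ref{lem3}, the second component has the form
\[
G_n(\xi)=h_n(\xi)+\mu G_{n+1}(\theta\xi),
\]
where the $h_n$ are continuous, uniformly bounded, and determined by $U$. Since $|\mu|<1$, we may take $G_n=\sum_{m\geq0}\mu^mh_{n+m}\circ\theta^m$.

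Two consecutive positions of $\omega(\xi)$ lie in a common word $\sigma^N(e)$ of the hierarchy. We prove $z_n(\xi^{i+1})=T^{(n)}_{\omega_i}z_n(\xi^i)$, for all $n$ and $\xi$ at once, by induction on the least such $N$. If the positions lie in one block, the claim follows from \eqref{eq7}. Otherwise they are the last position of a block and the first position of the next. These blocks come from consecutive positions of $\omega(\theta\xi)$, to which the inductive hypothesis applies at level $n+1$. Lemma \ref{lem2} then gives the claim.
\end{proof}

We refer to the state $z_n(\xi^i)$ as a \emph{junction} of level $n$ and of type $\omega_{i-1}\omega_i$. By \eqref{eq3} the possible types are $AV$, $AB$, $VA$, $BA$ and $VV$. Writing $f=\eps\mu^nF$, we attach to each junction three numbers $U$, $G$ and $F$. Equation \eqref{eq1} becomes
\begin{equation}\label{eq9}
F=G+t_ns_n(U),\qquad s_n(U)=\frac{\sin(\eps\lambda^nU)}{\eps\lambda^n}.
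\end{equation}
For $0<|U|\le1$ we have $0.99\le s_n(U)/U\le1$.

The number $F$ is called an \emph{upper value} if the letter after the junction is $V$. Likewise, $G$ is an upper value if the letter before the junction is $V$. All other values of $F$ and $G$ are \emph{lower values}. At level $0$ these names describe the side on which a ray has to pass $Q$.

\begin{lemma}\label{lem5}
The following holds at all levels.
\begin{enumerate}
\item[(i)] Every junction has $|U|\le0.536$. Just after a letter $A$ we have $|U-\frac12|\le0.036$, and just before it we have $|U+\frac12|\le0.036$.
\item[(ii)] Upper values lie in $[0,1.39]$ and lower values lie in $[-0.96,0]$.
\item[(iii)] At a junction of type $AB$ we have $F\geq-0.42$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every letter $A$ begins a block $\sigma(e)$. Let $U',G',F'$ belong to the junction of the next level in front of this letter $e$. By \eqref{eq7} and Lemma \ref{lem2},
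\begin{equation}\label{eq10}
\begin{aligned}
U&=-\tfrac12+\lambda U', & G&=\mu G' &&\text{just before } A,\\
U&=\tfrac12+\lambda U', & F&=\mu F' &&\text{just after } A .
\end{aligned}
\end{equation}
Along a run of letters $V$ the number $U$ decreases in steps of $\beta$, so it lies between its values at the two ends. Thus $\sup|U|\le\frac12+|\lambda|\sup|U|$, and (i) follows.

\emph{Lower values.} The letter after $A$ is $B$ if $e=V$, and it is $V$ otherwise. Similarly, a block ends in $B$ if it comes from $V$, and it ends in $V$ otherwise. Combining this with \eqref{eq9} and \eqref{eq10} gives the following table. Here $a$ stands for an upper value and $b$ for a lower value of the next level, and $d=t_n|s_n(U)|$.
\[
\begin{array}{c|ll}
\text{type} & G & F\\ \hline
AV & \mu b-d\ \ (\text{lower}) & \mu b\ \ (\text{upper})\\
AB & \mu a-d\ \ (\text{lower}) & \mu a\ \ (\text{lower})\\
VA & \mu b\ \ (\text{upper}) & \mu b-d\ \ (\text{lower})\\
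BA & \mu a\ \ (\text{lower}) & \mu a-d\ \ (\text{lower})
\end{array}
\]
By (i) and Lemma \ref{lem3} we have $0.3<0.67\cdot0.99\cdot0.46\le d\le0.54$. Every lower value occurs in the table.

\emph{Upper values.} Every upper value belongs to a maximal run $V^j$. Number the junctions of the run by $0,\dots,j$. Its upper values are, in order,
\begin{equation}\label{eq11}
F_0,\ G_1,\ F_1,\ G_2,\ \dots,\ F_{j-1},\ G_j .
\end{equation}
By \eqref{eq1} and \eqref{eq2}, their increments are
\[
G_{m+1}-F_m=p_ns_n\bigl(U_0-(m+\tfrac12)\beta\bigr),\qquad F_m-G_m=t_ns_n(U_0-m\beta).
\]
The arguments of $s_n$ decrease along the sequence. Hence \eqref{eq11} is first non-decreasing and then non-increasing. Its minimum is therefore $F_0$ or $G_j$, and by the table both have the form $\mu b$. Since $p_n+t_n\le1$, the sum of the positive increments is at most
\[
\sum_{m\geq0}\bigl(U_0-(m+\tfrac12)\beta\bigr)_+\le\frac1\beta\int_0^\infty(U_0-v)_+\,dv=\frac{U_0^2}{2\beta}<1.1 ,
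\]
where the first inequality holds by convexity of the integrand.

\emph{Size.} Let $H$ and $D$ be the suprema, over all levels, of the moduli of the upper and the lower values, respectively. They are finite by Lemma \ref{lem4} and \eqref{eq9}. We have shown that
\[
H\le0.3D+1.1,\qquad D\le0.3\max(H,D)+0.54 .
\]
If $D\geq H$, then $D\le0.54/0.7$. Otherwise $D\le0.09D+0.87$. In either case $D\le0.96$, and so $H\le1.39$.

\emph{Signs.} Let $E\geq0$ be the least number such that all upper values are at least $-E$ and all lower values are at most $E$. As $\mu<0$, we have $\mu b\geq-|\mu|E$ and $\mu a\le|\mu|E$. The first inequality bounds all upper values from below. The second bounds the lower values $\mu a$ and $\mu a-d$ from above. The remaining lower values obey
\[
\mu b-d\le0.3\cdot0.96-0.3<0 .
\]
Hence $E\le|\mu|E$, so $E=0$. This proves (ii). Finally, (iii) follows from $F=\mu a\geq-0.3\cdot1.39$.
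\end{proof}

The argument needs no positive distance between the trajectories and $Q$. A violation of the sign condition at one level would force a larger violation at the next, and boundedness rules this out.

\subsection{Trapped trajectories}\label{sub4}

We return to level $0$. For a proper address $\xi$, write $u_i,g_i,f_i$ for the data of $z_0(\xi^i)$.

\begin{proposition}\label{prop1}
Let $\xi$ be proper, and assume that $f_i\ne0$ and $g_{i+1}\ne0$ for all $i\geq0$. Then the ray leaving the base in state $z_0(\xi)$ hits $M_{\omega_0},M_0,M_{\omega_1},M_0,\dots$ in this order, always at interior points. It stays in the strip $|y|<2\eps$ and travels in infinitely many different directions.
\end{proposition}

\begin{proof}
Consider the passage from junction $i$ to junction $i+1$. For $-\frac12\le x\le0.7$, its outgoing and returning lines are
\begin{equation}\label{eq12}
y=\eps(F_i+xU_i)+O(\eps^3),\qquad y=\eps(G_{i+1}-xU_{i+1})+O(\eps^3).
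\end{equation}
By Lemma \ref{lem5} both satisfy $|y|<2\eps$. In this strip $L_e$ is within $O(\eps^2)$ of the line $x=q_e$.

If $\omega_i=V$, then $f_i>0$. The outgoing line passes above $Q$, so the ray hits $M_V$ and returns to the base.

If $\omega_i\ne V$, then $f_i<0$ and $g_{i+1}<0$. Both lines pass below $Q$ and miss $M_V$. For $\omega_i=B$ the junction $i$ has type $AB$, so $F_i\geq-0.42$ and $U_i\geq0.46$. The outgoing line then meets $L_B$ at height at least
\[
\eps(-0.42+0.55\cdot0.46)-O(\eps^3)>-\eps/5,
\]
and the ray hits $M_B$. For $\omega_i=A$ we have $U_i\le-0.46$ and $U_{i+1}\geq0.46$. Both lines in \eqref{eq12} then meet $L_B$ at height at most
\[
-0.55\cdot0.46\,\eps+O(\eps^3)<-\eps/5 .
\]
They miss $M_B$, and the ray is reflected by $M_A$. Thus the ray follows the formal orbit.

For every $n$, the forward half of $\omega(\theta^n\xi)$ contains letters $A$ arbitrarily far out. Hence the forward half of $\omega(\xi)$ contains $\sigma^n(A)$. Across this word the angle changes by $\eps\lambda^n$. The set $\{u_i:i\geq0\}$ therefore has infinitely many differences, and so it is infinite.
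\end{proof}

\subsection{Dimension of the set of states}\label{sub5}

Let $N_{ee'}$ be the number of letters $e$ in $\sigma(e')$. This matrix is irreducible and has the positive left eigenvector $\ell$ with eigenvalue $\Lambda$. By the Perron--Frobenius theorem there is a positive probability vector $\pi$ with $N\pi=\Lambda\pi$.

Define a probability measure $\nu$ on $\Xi$ by giving mass $\Lambda^{-n}\pi_{e_n}$ to the set of addresses which begin with $(e_0,j_0,\dots,j_{n-1},e_n)$. On such a set $\theta^n$ is injective and multiplies $\nu$ by $\Lambda^n$. The measure has no atoms, so almost every address is proper.

Using \eqref{eq4}, we fix $s>11/10$ with
\[
\kappa=\Lambda^{-2}|\lambda|^{-s}<1 .
\]
Let $\Delta_0$ be the set of pairs $(\xi,\tilde\xi)$ with $e_0\ne\tilde e_0$. Let $\Delta_1$ be the set of pairs with $e_0=\tilde e_0$ and $(j_0,e_1)\ne(\tilde j_0,\tilde e_1)$.

\begin{lemma}\label{lem6}
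The function $|U(\xi)-U(\tilde\xi)|^{-s}$ is integrable over $\Delta_0\cup\Delta_1$ with respect to $\nu\times\nu$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem5}(i), $U(\xi)$ is within $0.036$ of $-\frac12$ if $e_0=A$, and within $0.036$ of $\frac12$ if $e_0=B$. If $e_0=V$ and $j_0=m+2$, then \eqref{eq8} gives $U(\xi)=\frac12-m\beta+\lambda U(\theta\xi)$. This is within $0.003$ of
\[
\tfrac12-m\beta+\tfrac12|\lambda|\quad(e_1=A,\ 0\le m\le7)
\quad\text{or}\quad
\tfrac12-m\beta-\tfrac12|\lambda|\quad(e_1=B,\ 0\le m\le6).
\]
These fifteen numbers are spaced alternately by $|\lambda|$ and $\beta-|\lambda|$, both of which exceed $0.066$. All of them exceed $-0.41$, and those with $m\geq1$ are less than $0.41$. Also, the letter $B$ occurs only once in \eqref{eq3}, so $\Delta_1$ contains no pair with $e_0=B$. Consequently $|U(\xi)-U(\tilde\xi)|\geq0.05$ on $\Delta_0\cup\Delta_1$, except possibly on the sets
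\[
\Gamma_0=\Delta_0\cap\{j_0=\tilde j_0=2\},\qquad \Gamma_1=\Delta_1\cap\{j_0=\tilde j_0=1\}.
\]

On each of these two sets we have $e_1\ne\tilde e_1$ and
\[
U(\xi)-U(\tilde\xi)=\lambda\bigl(U(\theta\xi)-U(\theta\tilde\xi)\bigr).
\]
The map $\theta\times\theta$ sends each of them injectively into $\Delta_0$ and multiplies the measure by $\Lambda^2$.

Let $I_R$ be the integral of $\min(R,|U(\xi)-U(\tilde\xi)|^{-s})$ over $\Delta_0$. The integral of the same function over $\Gamma_0$, or over $\Gamma_1$, is at most $\kappa I_R$. Thus $I_R\le20^s+\kappa I_R$, which bounds $I_R$ independently of $R$. The corresponding integral over $\Delta_1$ is at most $20^s+\kappa I_R$ as well. The claim follows on letting $R\to\infty$.
\end{proof}

Two rays with the same itinerary and different angles move apart linearly. They can therefore be close only during a short part of their common passage. This observation raises the dimension above one.

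\begin{proposition}\label{prop2}
The compact set $K=z_0(\Xi)\subset\mathbb R^2$ has Hausdorff dimension at least $s$.
\end{proposition}

\begin{proof}
By the energy criterion \cite[Chapter 8]{Ma}, it suffices to show that
\[
J=\iint|z_0(\xi)-z_0(\tilde\xi)|^{-s}\,d\nu(\xi)\,d\nu(\tilde\xi)<\infty .
\]
The contribution of $\Delta_0$ is finite by Lemma \ref{lem6}. For any other pair of distinct addresses there is a unique $n\geq0$ such that they agree in $(e_0,j_0,\dots,e_n)$ and $(\theta^n\xi,\theta^n\tilde\xi)\in\Delta_1$.

Fix $n$ and a pair $(\eta,\tilde\eta)\in\Delta_1$ of proper addresses with common first letter $e$. By Lemma \ref{lem6} we may assume $U(\eta)\ne U(\tilde\eta)$. The pairs $(\xi,\tilde\xi)$ lying over $(\eta,\tilde\eta)$ correspond to the positions $i$ in the word $\sigma^n(e)$. By Lemma \ref{lem4}, their states $(u_i,g_i)$ and $(\tilde u_i,\tilde g_i)$ run through two formal orbits which both follow this word. By \eqref{eq8}, the difference of the angles is the constant
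\[
u_i-\tilde u_i=\delta=\eps\lambda^n\bigl(U(\eta)-U(\tilde\eta)\bigr).
\]
All angles are $O(\eps)$, and $2\tau=1$. Equation \eqref{eq2} therefore shows that each increment of $g_i-\tilde g_i$ has the sign of $\delta$ and modulus at least $|\delta|/2$. Since $s>1$, it follows that
\[
\sum_i\bigl(\delta^2+(g_i-\tilde g_i)^2\bigr)^{-s/2}\le C|\delta|^{-s}.
\]
Each position carries the weight $\Lambda^{-2n}$. The pairs outside $\Delta_0$ thus contribute to $J$ at most
\[
C\eps^{-s}\sum_{n\geq0}\kappa^n\iint_{\Delta_1}|U(\eta)-U(\tilde\eta)|^{-s}\,d\nu(\eta)\,d\nu(\tilde\eta),
\]
which is finite by Lemma \ref{lem6}.
\end{proof}

\subsection{Proof of the theorem and its corollary}\label{sub6}

We use two classical facts, see \cite{Mar} and \cite[Chapters 8 and 10]{Ma}. First, a compact planar set of dimension greater than $s_0$ contains a compact set $Z$ with $0<\mathcal H^{s_0}(Z)<\infty$. Second, if $s_0>1$, then Marstrand's slicing theorem applies to such a set $Z$. It states that, for almost every direction, the lines in that direction which meet $Z$ in a set of dimension $s_0-1$ form a family of positive Lebesgue measure.

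\begin{proof}[Proof of Theorem \ref{thm1}]
The outgoing line of a state $(u,g)$ is $y=mx+c$, where $m=\tan u$ and $c=f/\cos u$. By \eqref{eq1}, the map $(u,g)\mapsto(m,c)$ is a diffeomorphism on $|u|<\pi/2$. The image $\widehat K$ of $K$ therefore has dimension at least $s$, by Proposition \ref{prop2}. The lines through a point $P=(x_0,y_0)$ form the straight line $c+x_0m=y_0$ in the $(m,c)$-plane. Its direction is determined by $x_0$, and $m$ is a bi-Lipschitz coordinate on it.

Choose $s_0\in(11/10,s)$ and apply the two facts to $\widehat K$. For almost every $x_0\in(-2/5,-1/10)$ we obtain a set of values $y_0$ of positive measure such that the lines of $\widehat K$ through $(x_0,y_0)$ have a set of directions of dimension at least $s_0-1>1/10$. By Fubini's theorem these points $(x_0,y_0)$ do not form a null set.

Let $\mathcal Q$ be the countable set of images of $Q$ under the group generated by the reflections in $L_0,L_V,L_A,L_B$. Let $\Sigma$ consist of the points just found which do not belong to $\mathcal Q$, and fix $P\in\Sigma$. If a formal orbit has $f_i=0$ or $g_{i+1}=0$ for some $i\geq0$, then unfolding shows that its first outgoing line contains a point of $\mathcal Q$. This happens for only countably many lines through $P$. We discard these lines, and also the countably many lines which come from improper addresses. The dimension of the set of directions is unchanged.

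Proposition \ref{prop1} applies to each remaining line. The point $P$ lies on the first segment of the trajectory, because $-2/5<x_0<-1/10$. The ray from $P$ along this line is therefore non-degenerate and travels in infinitely many directions. Each of its segments lies on a segment joining two mirrors, so it is trapped.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Join the top of $M_0$ to the top of $M_V$, the point $Q$ to the top of $M_B$, the bottom of $M_B$ to the top of $M_A$, and the bottom of $M_A$ to the bottom of $M_0$. For small $\eps$, these four segments and the four mirrors bound a simple octagon.

The trajectories of Proposition \ref{prop1} lie in $|y|<2\eps$, so they miss the first and the last of the new sides. The other two new sides rise to the right, with slope greater than one, from the lower endpoints of $M_V$ and $M_B$, respectively. A segment of a trajectory has slope $O(\eps)$. It either stays to the left of the line carrying the mirror in question or passes below that endpoint, and so it misses these sides too.

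The rays of Theorem \ref{thm1} are thus non-singular billiard trajectories of the octagon. They are not periodic, since they take infinitely many directions. They are not dense, since they stay in $|y|<2\eps$.
\end{proof}

\end{document}
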